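# Hopf bimodule cohomology is Ext: a direct proof, with products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taillefer proved that the Gerstenhaber–Schack and Ospel cohomologies of Hopf bimodules are Ext groups, and that her cup product is the Yoneda product up to sign. We give a simpler proof. All the isomorphisms follow from one application of the uniqueness of injective resolutions, made in the category of bicomodules. For the product, we write the cup product of two cochains as a composite of two maps, which gives both the Leibniz rule and the comparison with the Yoneda product.

## 1. Introduction

Let $A$ be a Hopf algebra over a field $k$. It may be infinite dimensional, and its antipode need not be bijective. Let $\mathcal H$ be the abelian category of Hopf bimodules, that is, of bimodules and bicomodules whose coactions are bimodule maps. Unadorned Hom and Ext refer to $\mathcal H$.

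Gerstenhaber and Schack [GS1, GS2] defined cohomologies $H_b^*(A,A)$ and $H_{GS}^*(M,N)$. Extending work of Ospel [O], Taillefer [T1] defined $H_{A4}^*(M,N)$ and a cup product on its cochains. Section 2 recalls these definitions.

**Theorem (Taillefer).** *Let $M,L,N$ be Hopf bimodules.*

**(a)** *There are natural isomorphisms*
$$\varphi:H_{GS}^*(M,N)\to \operatorname{Ext}^*(M,N),\qquad \varphi:H_{A4}^*(M,N)\to \operatorname{Ext}^*(M,N).$$
*They extend the identity of $\operatorname{Hom}(M,N)$ and commute with connecting maps in both variables. In particular, $H_b^*(A,A)\cong\operatorname{Ext}^*(A,A)$.*

**(b)** *Let $f$ be a $p$-cochain for $H_{A4}^*(M,L)$ and $g$ a $q$-cochain for $H_{A4}^*(L,N)$. Then*
$$D(f\smile g)=Df\smile g+(-1)^pf\smile Dg .$$
*If $f$ and $g$ are cocycles, then*
$$\varphi(f\smile g)=(-1)^{pq}\,\varphi(g)\circ\varphi(f),$$
*where $\circ$ is the Yoneda product.*

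If $A$ is finite dimensional, $\mathcal H$ is equivalent to the category of left modules over the Cibils–Rosso algebra $X$ [CR], so $\operatorname{Ext}=\operatorname{Ext}_X$. The statement is then Theorems 3.3, 4.2 and 5.3 and Proposition 5.1 of the arXiv version of [T1].

### Previous proofs

In [T1], part (a) is proved by checking the three axioms that characterize Ext, separately for each theory. This uses relative homological algebra for $H_{GS}$ and a specially constructed homotopy for $H_{A4}$. In part (b), the Leibniz rule is left as a computation. The comparison of products then uses Ospel's description of degree-one extensions, a proof that this description agrees with $\varphi$, a partial associativity law, and an induction on the length of extensions.

In [T2], Taillefer removes finite dimensionality by proving that $\mathcal H$ has enough injectives and following the same plan.

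Shoikhet [Sh, §3] streamlines the additive argument with the formalism of $(\mathcal P,\mathcal Q)$-pairs, keeping Taillefer's main ideas. He shows that Ext can be computed from an induced and a coinduced resolution, and obtains $H_b^*(A,A)\cong\operatorname{Ext}^*(A,A)$ for every bialgebra. These are the simplest proofs I know of.

### What is new

The contribution is the proof, which rests on two observations.

1. **The cobar resolutions are already injective resolutions of bicomodules, and maps out of a bar term see only the bicomodule structure of their target.** One short lemma therefore handles all three cohomologies. Its statement slightly extends Shoikhet's. Its proof needs no axiomatic characterization of Ext, relative homological algebra or $(\mathcal P,\mathcal Q)$-pairs.
2. **The cup product is a composite.** There is a complex $E$, quasi-isomorphic to $L$, such that $f$ lifts to a map into $E$ and $g$ extends to a map out of $E$. The composite is $\pm f\smile g$. This replaces all the steps listed above for (b).

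The second observation is modelled on the comparison of cup and Yoneda products in Hochschild cohomology (see [BGSS]). The composite has the form of two-sided Kleisli composition [PW]. Hinich and Lemberg [HL, §3] use a related comultiplication and multiplication on resolutions when $A=U\mathfrak g$.

No result of [T1], [T2] or [Sh] is assumed.

## 2. Definitions and standard facts

We use Sweedler notation without summation signs. A tensor product of Hopf bimodules has two Hopf bimodule structures.

- In the *bar structure*, $A$ acts on the two outer factors and the coactions are codiagonal.
- In the *cobar structure*, $A$ coacts on the two outer factors and the actions are diagonal.

For tensors $\mathbf x,\mathbf b$ of elements of $A$, we write $\mathbf x a$ for the diagonal right action and $\mathbf b_{(-1)}\otimes\mathbf b_{(0)}$ for the codiagonal left coaction.

### The resolutions

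The one-sided bar and cobar resolutions, with the bar and cobar structures respectively, are
$$B_iM=M\otimes A^{\otimes i+1},\qquad C^sN=A^{\otimes s+1}\otimes N\qquad(i,s\ge0).$$
Their differentials are $\lambda=\sum_{t=0}^i(-1)^t\lambda_t$ (zero on $B_0$) and $\rho=\sum_{t=0}^{s+1}(-1)^t\rho_t$. On $m\otimes a_0\otimes\dots\otimes a_i$, the face $\lambda_t$ multiplies $a_t$ into the preceding factor. On $x_0\otimes\dots\otimes x_s\otimes n$, the coface $\rho_t$ applies $\Delta$ to $x_t$ if $t\le s$, and the left coaction to $n$ if $t=s+1$. The augmentations are the right action $\alpha:B_0M\to M$ and the left coaction $\gamma:N\to C^0N$.

The two-sided versions are
$$\mathbb B_iM=A^{\otimes i+1}\otimes M\otimes A^{\otimes i+1},\qquad \mathbb C^sN=A^{\otimes s+1}\otimes N\otimes A^{\otimes s+1}.$$
Their faces and cofaces act symmetrically on both sides and are numbered from the outside in. All four augmented complexes are exact: inserting $1$, or applying $\varepsilon$, at the free end or ends is a $k$-linear contraction, up to sign.

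### The cohomologies

Given resolutions $P\to M$ and $N\to Q$, a *cochain of bidegree $(s,i)$* is an element $f\in\operatorname{Hom}(P_i,Q^s)$. The total differential is
$$Df=f\,d_P+(-1)^i d_Q\,f .$$
The pair $(\mathbb BM,\mathbb CN)$ defines $H_{GS}^*(M,N)$, the pair $(BM,CN)$ defines $H_{A4}^*(M,N)$, and the pair $(BA,CA)$ defines $H_b^*(A,A)$.

For cochain complexes $Y,Z$, let $\operatorname{Hom}^\bullet(Y,Z)$ be the usual Hom complex, with $\partial f=df-(-1)^{|f|}fd$. We write $\sim$ between cohomologous cocycles. Place $P_i$ in degree $-i$ and put
$$\hat f=(-1)^{si+i(i+1)/2}f\qquad\text{in bidegree }(s,i).\tag{1}$$
Raising $s$ by one multiplies this sign by $(-1)^i$, and raising $i$ by one multiplies it by $(-1)^{s+i+1}$. Hence $\widehat{Df}=\partial\hat f$, and (1) identifies the total complex with $\operatorname{Hom}^\bullet(P,Q)$.

### The cup product

A cochain $f:B_iM\to C^sL$ has a *reduced form*
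$$\bar f:M\otimes A^{\otimes i}\to A^{\otimes s}\otimes L,\qquad \bar f(z)=(\varepsilon\otimes \mathrm{id})f(z\otimes1).$$
This determines $f$, because $f(z\otimes a)=\big(z_{(-1)}\otimes\bar f(z_{(0)})\big)a$.

Let $g:B_jL\to C^rN$ be another cochain. For $\mathbf a\in A^{\otimes i}$ and $\mathbf b\in A^{\otimes j}$, write $\bar f(m\otimes\mathbf a)=\mathbf x\otimes l$, with summation understood. Taillefer's cup product is the cochain of bidegree $(s+r,i+j)$ with reduced form
$$\overline{f\smile g}\,(m\otimes\mathbf a\otimes\mathbf b)=(-1)^{sj}\;\mathbf x\,\mathbf b_{(-1)}\otimes\bar g(l\otimes\mathbf b_{(0)}).\tag{2}$$
Section 4 shows in passing that such a cochain exists.

### Textbook facts

We use the following facts about an abelian category with enough injectives (see [W, Chapters 2, 5 and 10] and [St]). Here $N\to I_N$ denotes an injective resolution.

**(F1)** If $N\to Q$ is a resolution, every map $N\to N'$ extends to a chain map $Q\to I_{N'}$, uniquely up to homotopy. In particular, a chain map between two injective resolutions of $N$ that extends the identity is a homotopy equivalence.

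**(F2)** The functor $\operatorname{Hom}^\bullet(-,I_N)$ preserves quasi-isomorphisms of arbitrary complexes. Thus
$$\operatorname{Ext}^*(M,N)=H^*\operatorname{Hom}^\bullet(M,I_N)=H^*\operatorname{Hom}^\bullet(I_M,I_N).$$
In the last description, the Yoneda product is composition.

**(F3)** A map of first-quadrant double complexes that is a quasi-isomorphism on every row is a quasi-isomorphism of total complexes.

**(F4)** A short exact sequence of resolutions maps to a short exact sequence of injective resolutions of the same objects, extending the identities (the horseshoe lemma for complexes).

We also use the fundamental theorem of Hopf modules [Mo, Theorem 1.9.4] and its mirror image.

**(F5)** Let ${}^{\rm co}M$ and $N^{\rm co}$ be the left and right coinvariants. The action maps $A\otimes{}^{\rm co}M\to M$ and $N^{\rm co}\otimes A\to N$ are bijective. Their inverses are $m\mapsto m_{(-2)}\otimes S(m_{(-1)})m_{(0)}$ and $n\mapsto n_{(0)}S(n_{(1)})\otimes n_{(2)}$.

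## 3. The isomorphisms

Write $\operatorname{Hom}^{\rm co}$ for bicomodule maps. For a bicomodule $V$, let $FV=A\otimes V\otimes A$ with outer actions and codiagonal coactions. Call such a Hopf bimodule *induced*. For $Y\in\mathcal H$, sending $u$ to the map $a\otimes v\otimes b\mapsto a\,u(v)\,b$ gives a natural bijection
$$\operatorname{Hom}^{\rm co}(V,Y)\cong\operatorname{Hom}(FV,Y).\tag{3}$$
For a vector space $W$, give $A\otimes W\otimes A$ the outer coactions, and call this bicomodule *cofree*. Sending $u$ to the map $v\mapsto v_{(-1)}\otimes u(v_{(0)})\otimes v_{(1)}$ gives
$$\operatorname{Hom}_k(V,W)\cong\operatorname{Hom}^{\rm co}(V,A\otimes W\otimes A).\tag{4}$$
So cofree bicomodules are injective.

The category $\mathcal H$ has enough injectives. For $X$-modules this is automatic, and in general we repeat the argument of [T2]. Embed $N$ in an injective bimodule $J$, and give $A\otimes J\otimes A$ the diagonal actions. Then (4) restricts to $\operatorname{Hom}_{A\text{-}A}(-,J)\cong\operatorname{Hom}(-,A\otimes J\otimes A)$. So $A\otimes J\otimes A$ is injective in $\mathcal H$, and $N$ embeds in it.

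**Lemma 1.** *Let $P\to M$ and $N\to Q$ be resolutions in $\mathcal H$. Suppose that each $P_i$ is induced and each $Q^s$ is injective as a bicomodule. Let $\kappa_N:Q\to I_N$ be a chain map extending the identity of $N$. Then both arrows in*
$$\operatorname{Hom}^\bullet(P,Q)\xrightarrow{\ \kappa_N\circ-\ }\operatorname{Hom}^\bullet(P,I_N)\longleftarrow\operatorname{Hom}^\bullet(M,I_N)\tag{5}$$
*are quasi-isomorphisms.*

*Proof.* By (3) and the exactness of $F$, each $I_N^s$ is injective as a bicomodule. Thus $Q$ and $I_N$ are two injective resolutions of the bicomodule $N$. By (F1), $\kappa_N$ is a homotopy equivalence of complexes of bicomodules. If $P_i=FV_i$, then $\operatorname{Hom}(P_i,-)=\operatorname{Hom}^{\rm co}(V_i,-)$ takes $\kappa_N$ to a homotopy equivalence. So the first arrow is a quasi-isomorphism by (F3). The second is one by (F2). ∎

**Proof of (a).** The term $\mathbb B_iM$ is induced and $\mathbb C^sN$ is cofree, by definition.

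The same holds for the one-sided resolutions. Indeed, ${}^{\rm co}M$ is a sub-bicomodule of $M$, since the two coactions commute. The bijection $A\otimes{}^{\rm co}M\to M$ in (F5) is left linear, and it is bicolinear for the codiagonal coactions. The bijection $N^{\rm co}\otimes A\to N$ is right colinear. Therefore
$$B_iM\cong F({}^{\rm co}M\otimes A^{\otimes i})\quad\text{in }\mathcal H,$$
$$C^sN\cong A\otimes(A^{\otimes s}\otimes N^{\rm co})\otimes A\quad\text{as bicomodules.}$$
Lemma 1 applies to both theories. We define $\varphi$ to be the isomorphism given by (1) and (5).

It remains to check the stated compatibilities. By construction $\varphi$ is the identity in degree zero, and it is natural by (F1).

In both theories, $\operatorname{Hom}(P_i,Q^s)=\operatorname{Hom}^{\rm co}(V_i,Q^s)$, where $V_i$ is an exact functor of $M$ (because $FV_i$ is) and $Q^s$ is an exact functor of $N$. This Hom space is exact in $M$ because the bicomodule $Q^s$ is injective. It is exact in $N$ because short exact sequences of injective bicomodules split. So a short exact sequence in either variable turns (5) into a diagram of short exact sequences of complexes, using (F4) for the second variable. Hence $\varphi$ commutes with connecting maps. ∎

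These compatibilities determine $\varphi$ uniquely, so it is the isomorphism considered in [T1].

## 4. The product

Extend $B$ and $C$ to complexes $Y$ in $\mathcal H$ by totalizing:
$$BY=\bigoplus_{j\ge0}Y\otimes A^{\otimes j+1},\qquad CY=\bigoplus_{s\ge0}A^{\otimes s+1}\otimes Y.$$
An element $y\otimes\mathbf b$ has degree $|y|-j$, and $\mathbf x\otimes y$ has degree $s+|y|$. The differentials are $d_Y\otimes\mathrm{id}+(-1)^{|y|}\lambda$ and $\rho+(-1)^s\,\mathrm{id}\otimes d_Y$.

For a homogeneous map $f$, put $Bf=f\otimes\mathrm{id}$ and $Cf=(-1)^{s|f|}\,\mathrm{id}\otimes f$. These are the usual Koszul signs. Since $\lambda$ and $\rho$ are natural,
$$\partial(Bf)=B(\partial f),\qquad\partial(Cf)=C(\partial f).\tag{6}$$

We need three maps. The first two are the usual comultiplication of the bar resolution and multiplication of the cobar resolution.
$$\begin{aligned}
c&:BM\to BBM, & m\otimes a_0\otimes\dots\otimes a_n&\mapsto\sum_{i=0}^n(m\otimes a_0\otimes\dots\otimes a_{i-1}\otimes1)\otimes a_i\otimes\dots\otimes a_n,\\
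\mu&:CCN\to CN, & \mathbf x\otimes(z_0\otimes\mathbf z\otimes n)&\mapsto\varepsilon(z_0)\,\mathbf x\otimes\mathbf z\otimes n,\\
\theta&:BCL\to CBL, & (\mathbf x\otimes l)\otimes\mathbf b&\mapsto\mathbf x\,\mathbf b_{(-1)}\otimes(l\otimes\mathbf b_{(0)}).
\end{aligned}$$

**Lemma 2.** *The maps $c$, $\mu$ and $\theta$ are chain maps in $\mathcal H$.*

*Proof.* Inserting $1$ as an interior factor respects the bar structure, and applying $\varepsilon$ to an interior factor respects the cobar structure.

In $dc$, the last face inside the bracket of the $i$-th summand cancels the first face outside the bracket of the $(i-1)$-st. Both give $(m\otimes a_0\otimes\dots\otimes a_{i-1})\otimes a_i\otimes\dots\otimes a_n$, with signs $(-1)^i$ and $(-1)^{i-1}$. The other terms form $c\lambda$. In $\mu d$, the two cofaces that split $z_0$ both give $\mathbf x\otimes z_0\otimes\mathbf z\otimes n$, with signs $(-1)^{s+1}$ and $(-1)^s$. The other terms form $\rho\mu$.

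The map $\theta$ is left linear because the two actions on $\mathbf x$ commute. It is right colinear because the two coactions on $\mathbf b$ commute. It commutes with $\lambda_t$ for $t\ge1$ and with $\rho_t$ for $t\le s$ because $\Delta$ is multiplicative. For each of the four remaining operations, applying it before or after $\theta$ gives the same value on $(\mathbf x\otimes l)\otimes\mathbf b$. Writing $\mathbf b=b_0\otimes\mathbf b'$, the values are:

| Operation | Common value |
|---|---|
| right action of $a$ | $\mathbf x\,\mathbf b_{(-1)}a^{(1)}\otimes l\otimes\mathbf b_{(0)}\!\cdot a^{(2)}$ (the dot acts on the last factor) |
| left coaction | $\mathbf x_{[-1]}\mathbf b_{(-2)}\otimes\mathbf x_{[0]}\mathbf b_{(-1)}\otimes l\otimes\mathbf b_{(0)}$ (brackets denote $\Delta$ on the first factor) |
| $\lambda_0$ | $\mathbf x\,b_0^{(1)}\mathbf b'_{(-1)}\otimes l\,b_0^{(2)}\otimes\mathbf b'_{(0)}$ |
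| $\rho_{s+1}$ | $\mathbf x\,\mathbf b_{(-2)}\otimes l_{(-1)}\mathbf b_{(-1)}\otimes l_{(0)}\otimes\mathbf b_{(0)}$ |

Both $BCL$ and $CBL$ have differential $\rho+(-1)^s\lambda$, so $\theta$ is a chain map. ∎

Put $E=CBL$. Let $\iota:BL\to E$ be the left coaction of $BL$, and let $\pi=C\alpha:E\to CL$. For $f\in\operatorname{Hom}^\bullet(BM,CL)$ and $g\in\operatorname{Hom}^\bullet(BL,CN)$, define
$$f^\flat=\theta\circ Bf\circ c:\ BM\to E,\qquad g^\sharp=\mu\circ Cg:\ E\to CN.$$
By (6) and Lemma 2, the operations $\flat$ and $\sharp$ commute with $\partial$.

**Lemma 3.**

1. *The map $\iota$ is a quasi-isomorphism.*
2. *We have $\pi\iota=\gamma\alpha$, $\ \pi f^\flat=f$ and $g^\sharp\iota=g$.*
3. *If $f$ and $g$ have degrees $p$ and $q$, then*
$$\hat g^{\,\sharp}\circ\hat f^{\,\flat}=(-1)^{pq}\,\widehat{f\smile g}.\tag{7}$$

*Proof.* (1) Apply $\varepsilon$ to the first factor of $E$. On the summands with $s=0$ this defines a $k$-linear chain map $e:E\to BL$. On those with $s>0$ it defines a map $h:E\to E$ of degree $-1$. Extend each by zero. Then $e\iota=\mathrm{id}$, and $\rho h+h\rho=\mathrm{id}-\iota e$ is the usual cobar contraction. Since $h$ anticommutes with $(-1)^s\lambda$, we get $dh+hd=\mathrm{id}-\iota e$.

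(2) The first identity is the left colinearity of $\alpha$. The third follows from the left colinearity of $g$ and the counit axiom. For the second, $\pi\theta$ vanishes unless $\mathbf b$ is a single factor $b$, and then it sends $(\mathbf x\otimes l)\otimes b$ to $(\mathbf x\otimes l)b$. So only the last summand of $c$ contributes, and
$$\pi f^\flat(z\otimes b)=f(z\otimes1)\,b=f(z\otimes b).$$

(3) We may assume that $f$ and $g$ have bidegrees $(s,i)$ and $(r,j)$. Then $g^\sharp f^\flat$ is a cochain of bidegree $(s+r,i+j)$. Evaluate it on $m\otimes\mathbf a\otimes\mathbf b\otimes1$, with $\mathbf a\in A^{\otimes i}$ and $\mathbf b\in A^{\otimes j}$. Only the $i$-th summand of $c$ contributes. Writing $f(m\otimes\mathbf a\otimes1)=x_0\otimes\mathbf x\otimes l$, we get
$$\begin{aligned}
m\otimes\mathbf a\otimes\mathbf b\otimes1&\ \overset{f^\flat}{\longmapsto}\ (x_0\otimes\mathbf x)\,\mathbf b_{(-1)}\otimes(l\otimes\mathbf b_{(0)}\otimes1)\\
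&\ \overset{g^\sharp}{\longmapsto}\ (-1)^{s(r+j)}(x_0\otimes\mathbf x)\,\mathbf b_{(-1)}\otimes\bar g(l\otimes\mathbf b_{(0)}).
\end{aligned}$$
Applying $\varepsilon$ to the first factor gives $(-1)^{sr}$ times formula (2). Thus $g^\sharp f^\flat=(-1)^{sr}f\smile g$.

The sign (1) of $f\smile g$ is the product of the signs of $f$ and $g$, times $(-1)^{sj+ri+ij}$. Since $sr+sj+ri+ij=pq$, this gives (7). ∎

**Proof of (b).** Apply $\partial$ to (7). Since $\partial$ is a derivation for composition and commutes with $\flat$ and $\sharp$,
$$(-1)^{pq}D(f\smile g)=(-1)^{p(q+1)}f\smile Dg+(-1)^{q+(p+1)q}\,Df\smile g .$$
This is the Leibniz rule.

Now let $f$ and $g$ be cocycles. Represent $\varphi(f)$ and $\varphi(g)$ by cocycles $u\in\operatorname{Hom}^p(I_M,I_L)$ and $v\in\operatorname{Hom}^q(I_L,I_N)$. By (5), this means
$$\kappa_L\hat f\sim u\,\kappa_M\gamma\alpha,\qquad \kappa_N\hat g\sim v\,\kappa_L\gamma\alpha .$$
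By Lemma 3(2), the second relation reads $\kappa_N\hat g^{\,\sharp}\iota\sim v\,\kappa_L\pi\iota$. Since $\iota$ is a quasi-isomorphism, (F2) lets us cancel it:
$$\kappa_N\hat g^{\,\sharp}\sim v\,\kappa_L\pi .$$
Compose with the cocycle $\hat f^{\,\flat}$, and use (7) and $\pi\hat f^{\,\flat}=\hat f$:
$$(-1)^{pq}\,\kappa_N\widehat{f\smile g}\ \sim\ v\,\kappa_L\hat f\ \sim\ vu\,\kappa_M\gamma\alpha .$$
Thus $(-1)^{pq}\varphi(f\smile g)$ is the class of $vu$, which is $\varphi(g)\circ\varphi(f)$. ∎

## 5. Two by-products

**An explicit isomorphism.** In the derived category of $\mathcal H$, diagram (5) says that $\varphi(f)=\gamma^{-1}\hat f\,\alpha^{-1}$. In [T1, T2] the isomorphism is obtained from a universal property, and is described explicitly only in degrees zero and one.

**Bialgebras.** The antipode was used only in (F5). For any bialgebra, part (a) therefore holds for $H_{GS}$. The second arrow of (5) is always a quasi-isomorphism, so $\varphi$ is still defined on $H_{A4}$, and part (b) still holds. For $M=N=A$, the terms $B_iA$ and $C^sA$ are visibly induced and cofree, so $\varphi$ is bijective. This recovers Shoikhet's isomorphism $H_b^*(A,A)\cong\operatorname{Ext}^*(A,A)$ for every bialgebra, now together with the product formula.
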